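# Hörmander's theorem on product spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duong, Li and Yan proved that an $L^2$-bounded operator on $\mathbb R^{n_1}\times\mathbb R^{n_2}$ maps $H^1_{L_1,L_2}$ to $L^1$ if three integrals of its kernel decay like $\gamma^{-\delta}$ for some $\delta>0$. We prove that no decay is needed: the theorem holds with $\delta=0$. The same is true of R. Fefferman's theorem for the classical product Hardy space.

## 1. Results

For $i=1,2$, let $L_i$ be a non-negative self-adjoint operator on $L^2(\mathbb R^{n_i})$ whose heat kernel satisfies $|p_t(x,y)|\le Ct^{-n_i/2}e^{-|x-y|^2/ct}$. Put
$$Sg(x)^2=\iint_{|x_i-y_i|<t_i}\big|(t_1^2L_1e^{-t_1^2L_1}\otimes t_2^2L_2e^{-t_2^2L_2})g(y)\big|^2\frac{dy\,dt}{t_1^{n_1+1}t_2^{n_2+1}} .$$
The space $H^1_{L_1,L_2}$ is the completion of $\{g\in L^2:Sg\in L^1\}$ in the norm $\|Sg\|_1$. For $L_i=-\Delta$ it is the Chang–Fefferman product space $H^1$. It is known that $\|Sg\|_p\lesssim\|g\|_p$ for $1<p<\infty$. For these facts see [DLY, §3].

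Let $T$ be bounded on $L^2(\mathbb R^{n_1}\times\mathbb R^{n_2})$. Fix $\gamma\ge2$ and write $\Theta^i_t=1-e^{-t^2L_i}$. We assume that $T\Theta^1_t$ has a kernel $K^1_t(x_1,y_1)$ whose values are operators on $L^2(\mathbb R^{n_2})$. This means that
$$\langle T\Theta^1_t\varphi,f\rangle=\iint\langle K^1_t(x_1,y_1)\varphi(y_1,\cdot),f(x_1,\cdot)\rangle\,dy_1dx_1$$
for $\varphi\in C_c$ and $f\in L^\infty_c$ whose supports are more than $\gamma t$ apart in the first variable. Likewise $K^2_t$ is the kernel of $T\Theta^2_t$, and $K_{t_1,t_2}$ is the scalar kernel of $T\Theta^1_{t_1}\Theta^2_{t_2}$ for supports separated in both variables. Our hypotheses are that, uniformly in $y$ and the scales,
$$\int_{|x_i-y_i|>\gamma t}\|K^i_t(x_i,y_i)\|_{L^2\to L^2}\,dx_i\le A\qquad(i=1,2),\tag{1.1}$$
$$\iint_{|x_1-y_1|>\gamma t_1,\ |x_2-y_2|>\gamma t_2}|K_{t_1,t_2}(x,y)|\,dx\le A.\tag{1.2}$$

**Theorem 1.** *If (1.1) and (1.2) hold for one value of $\gamma$, then*
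$$\|Tg\|_1\le C(\|T\|_{2\to2}+A)\|g\|_{H^1_{L_1,L_2}},$$
*and $T$ is bounded on $L^p$ for $1<p\le2$.*

For the classical version, suppose that $T$ itself has operator-valued kernels $K^i$, locally integrable on $\{x_i\ne y_i\}$. Suppose also that it has a scalar kernel $K$, locally integrable on $\{x_1\ne y_1,\ x_2\ne y_2\}$.

**Theorem 2.** *Suppose that, for one value of $\gamma$ and all $y,y'$,*
$$\int_{|x_i-y_i|>\gamma|y_i-y_i'|}\|K^i(x_i,y_i)-K^i(x_i,y_i')\|_{L^2\to L^2}\,dx_i\le A\qquad(i=1,2),$$
$$\iint_{|x_i-y_i|>\gamma|y_i-y_i'|,\ i=1,2}\big|K(x;y_1,y_2)-K(x;y_1',y_2)-K(x;y_1,y_2')+K(x;y_1',y_2')\big|\,dx\le A.$$
*Then $\|T\|_{H^1\to L^1}\le C(\|T\|_{2\to2}+A)$, and $T$ is bounded on $L^p$ for $1<p\le2$.*

### Previous results

In one parameter, the theorems of Hörmander and of Duong–McIntosh [DM] need no decay. The product theorems do.

* Following Journé [J1], R. Fefferman [F] obtained the conclusion of Theorem 2 from bounds $C\gamma^{-\delta}$, $\delta>0$, for all $\gamma\ge2$. His integrands contain a Calderón–Zygmund norm, which requires such decay as well.
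* The main theorem of Duong, Li and Yan [DLY, Theorem 4.1] is Theorem 1 with the right-hand sides replaced by $C\gamma_i^{-\delta}$ and $C\gamma_1^{-\delta}\gamma_2^{-\delta}$, for all separation parameters $\gamma_1,\gamma_2\ge2$.
* Later work treats spaces of homogeneous type [CDLWY, HYZ], pointwise kernel estimates with logarithmic Dini moduli [AMV], and $L\log L$ bounds for particular operators [LLSY].

In [F] and [DLY], the decay supplies the weight in Journé's covering lemma [J2]. Slower decay can be accommodated, but that method cannot remove it. The one-depth lemma holds exactly for summable decreasing weights. Martikainen [M] recently characterized the admissible two-depth weights, and constants are again excluded. Uniform bounds on rectangle atoms are also insufficient, by Carleson's example [C]. To my knowledge, both the endpoint and the $L^p$ conclusions of Theorems 1 and 2 are new.

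The hypotheses are strictly weaker than any decay assumption. On $\mathbb R$, take $L_i=-d^2/dx^2$, $I_j=[4^j,4^j+1]$ and $T_0g=\sum_{j\ge1}\langle g,1_{I_j}\rangle1_{I_j+4^j}$. For $T_0\otimes T_0$, the suprema in (1.1) and (1.2) are finite but do not tend to zero as $\gamma\to\infty$.

None of the three conditions can be omitted from the estimate of Theorem 2. Let $h$ be the Haar function of $[0,1]$ and $T_\epsilon g=\epsilon^3\langle g,h\rangle1_{[0,\epsilon^{-4}]}$. Each of $T_\epsilon\otimes T_\epsilon$, $\epsilon^{-1}T_\epsilon\otimes1$ and $1\otimes\epsilon^{-1}T_\epsilon$ is an $L^2$ contraction satisfying two of the conditions with $A=2$. Each sends $h\otimes h$ to a function of $L^1$ norm $\epsilon^{-2}$.

### Method

Without decay, the hypotheses can be used efficiently only if many rectangles share one cancellation scale. For fixed $y_1$, a stopping time in the second variable produces such common scales (Lemma 4.1). These scales depend on $y_1$ with no regularity, so they cannot be inserted directly into the cancellation of an atom. Proposition 3.1 resolves this. It bounds the pairing with an atom by oscillations at scales that may be chosen separately at each point. Journé's lemma is not used.

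### Conventions

We normalize $\|T\|_{2\to2}+A\le1$. For Theorem 2 we take $L_i=-\Delta$. From now on distances are in the maximum norm, and $B(y,r)$ is the closed cube with centre $y$ and side $2r$. A cube $B$ has side $\ell(B)$ and concentric dilates $\lambda B$, and $\langle g\rangle_B$ is the average over $B$.

We write $\mathcal M$ for the Hardy–Littlewood maximal operator, $\mathcal M_i$ for its action in the $i$th variable, and $\mathcal M_s$ for the strong maximal operator. A weight $w$ is in $A_1$ if $\mathcal Mw\le Cw$. Superscripts on operators indicate the variable in which they act. The cubes in our almost-everywhere statements range over countable families, so exceptional null sets are discarded once and for all.

## 2. Preliminaries

Let $L$ be one of the $L_i$, acting on $\mathbb R^n$. Functions may take values in a separable Hilbert space.

We use three standard consequences of the Gaussian bound. The operator $L$ is injective. The operator $\cos(t\sqrt L)$ enlarges supports by at most $c_0|t|$ [CS]. Finally, $\|(1+t^2L)^{-n/2}\|_{1\to2}\lesssim t^{-n/2}$, so $F(\sqrt L)$ has kernel $O(t^{-n})$ whenever $|F(\lambda)|\le(1+t^2\lambda^2)^{-n}$.

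Fix an even Schwartz function $\Phi\ge0$ with $\Phi(0)=1$, and put
$$P_t=\Phi(t\sqrt L),\qquad\psi_t=t^2LP_t,\qquad\widetilde\Phi(\lambda)=(1-\Phi(\lambda))/\lambda^2.$$
We take the support of $\widehat\Phi$ so small that $P_t$, $\psi_t$ and $\widetilde\Phi(t\sqrt L)$ enlarge supports by at most $t/(2\sqrt n)$. This is possible by finite propagation speed and the Paley–Wiener theorem.

By the spectral theorem, $\pi F=\int_0^\infty\psi_tF_t\,dt/t$ is bounded from $L^2(dy\,dt/t)$ to $L^2$. Moreover $\beta=\pi F$ if $F_t$ is a suitable constant multiple of $\psi_t\beta$ or of $t^2Le^{-t^2L}\beta$.

The kernel bound, applied at scale $\max(t,u)$, gives
$$|(P_u-1_{t>u})\psi_tg|\lesssim\min(t/u,u/t)^2\mathcal Mg.$$
Hence
$$\Big|P_u\pi F-\int_u^\infty\psi_tF_t\frac{dt}t\Big|\lesssim\mathcal E_uF:=\int_0^\infty\min\Big(\frac tu,\frac ut\Big)^2\mathcal MF_t\frac{dt}t.\tag{2.1}$$
By Cauchy–Schwarz,
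$$\sup_{u>0}(\mathcal E_uF)^2+\sum_{u\in2^{\mathbb Z}}(\mathcal E_uF)^2\lesssim\int_0^\infty(\mathcal MF_t)^2\frac{dt}t.\tag{2.2}$$

**Lemma 2.1.** *The maximal functions $\sup_u|\pi(F1_{t\le u})|$ and $\sup_{u_1,u_2}|\pi^1\pi^2(F1_{t_1\le u_1,t_2\le u_2})|$ have $L^2$ norm $\lesssim\|F\|_2$.*

*Proof.* Write
$$\pi(F1_{t\le u})=(1-P_u)\pi F+\int_0^\infty(P_u-1_{t>u})\psi_tF_t\frac{dt}t.$$
This is $\lesssim\mathcal M\pi F+(\int(\mathcal MF_t)^2dt/t)^{1/2}$. In two parameters, use the identity in each variable. The four resulting terms are dominated by $\mathcal M_1\mathcal M_2\pi^1\pi^2F$, by $(\int(\mathcal M_1\mathcal M_2\pi^2F_{t_1})^2dt_1/t_1)^{1/2}$, by its symmetric counterpart, and by $(\iint(\mathcal M_1\mathcal M_2F_t)^2dt/t_1t_2)^{1/2}$. Each has $L^2$ norm $\lesssim\|F\|_2$. ∎

For a cube $B$, let $\mathcal C(B)$ be the $L^2$ closure of
$$\{Lg:\ g\in D(L),\ g=Lg=0\text{ a.e. outside }B\}.$$
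This replaces the space of functions of mean zero on $B$. The following operator replaces subtraction of the mean.

**Lemma 2.2.** *For each cube $B$ there is a linear operator $\mathcal R_B$ on $L^2$ with these properties.*

(a) *$|\mathcal R_B\beta|\lesssim1_B\,(|\beta|+\langle|\beta|\rangle_{3B})$.*

(b) *$\mathcal R_B^*$ is the identity on $\mathcal C(B)$ and has range in $\mathcal C(3B)$. In particular, $\mathcal R_{B'}\mathcal R_B=\mathcal R_{B'}$ if $3B'\subset B$.*

(c) *$\mathcal R_B=\int Z_t\Theta_t\,d\nu(t)$ for a positive measure $\nu$ of mass $2$ on $(0,\ell(B)]$. The $Z_t$ are dominated by one positive operator, which uses only values on $3B$ and has $L^\infty$ norm $O(1)$.*

*Proof.* Let $r=\ell(B)$. Choose $s_0=Cr^2$ so large that the kernel of $e^{-s_0L}$ is at most $1/(2|B|)$ in modulus. Then
$$\Gamma_B=\sum_{j\ge0}(1_Be^{-s_0L}1_B)^j\int_0^{s_0}1_Be^{-sL}1_B\,ds$$
has a kernel supported in $B\times B$, whose absolute row and column integrals are $O(r^2)$. We have $g-e^{-s_0L}g=\int_0^{s_0}e^{-sL}Lg\,ds$. Therefore $\Gamma_BLg=g$ whenever $g$ and $Lg$ vanish outside $B$. Define
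$$\mathcal R_B^*=(1-P_r)1_B+LP_r\Gamma_B=L\big(r^2\widetilde\Phi(r\sqrt L)1_B+P_r\Gamma_B\big).$$
The first expression gives (a) and shows that $\mathcal R_B^*$ fixes $\mathcal C(B)$. The second gives the assertion about the range.

For (c) we use an identity from [DLY]: if $a=Lg$, then
$$a=r^{-2}\int_0^{r^2}(1-e^{-sL})a\,ds+r^{-2}(1-e^{-r^2L})g.$$
Apply it to $a=\mathcal R_B^*\varphi$ and $g=\Gamma_{3B}a$, and take adjoints. This gives (c), with $Z_t$ equal to $\mathcal R_B$ or to $r^{-2}\mathcal R_B\Gamma_{3B}^*$. ∎

Put $\kappa_0=10\gamma(n_1+n_2)$. The kernel hypotheses enter only through the next lemma.

**Lemma 2.3.** *Assume the hypotheses of Theorem 1 or of Theorem 2. Let $|f|\le1$ have compact support, and let $B\subset\mathbb R^{n_1}$, $B'\subset\mathbb R^{n_2}$ be cubes.*

(i) *If the sets $E_j\subset(\kappa_0B)^c$ are disjoint and $E\subset\mathbb R^{n_2}$, then for a.e. $y_1$,*
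$$\sum_j\|\mathcal R^1_BT^*(f1_{E_j\times E})(y_1,\cdot)\|_2\lesssim|E|^{1/2}.$$
*The same holds with the variables interchanged.*

(ii) *If the sets $E_j\subset(\kappa_0B)^c\times(\kappa_0B')^c$ are disjoint, then*
$$\sum_j|\mathcal R^1_B\mathcal R^2_{B'}T^*(f1_{E_j})|\lesssim1\quad\text{a.e.}$$

*Proof.* In the setting of Theorem 1, put $f_j=f1_{E_j\times E}$. For $t\le\ell(B)$ and a.e. $y_1\in3B$,
$$\Theta^1_tT^*f_j(y_1,\cdot)=\int_{E_j}K^1_t(x_1,y_1)^*f_j(x_1,\cdot)\,dx_1.$$
By (1.1), the norms of these functions sum to at most $|E|^{1/2}$. Lemma 2.2(c) and Minkowski's inequality give (i). Similarly, (1.2) gives $\sum_j|\Theta^1_{t_1}\Theta^2_{t_2}T^*(f1_{E_j})|\le1$ on $3B\times3B'$ for $t_1\le\ell(B)$, $t_2\le\ell(B')$. Applying Lemma 2.2(c) in both variables gives (ii).

In the setting of Theorem 2, elements of $\mathcal C(3B)$ have mean zero. Hence $\mathcal R_B\beta=\mathcal R_B(1_{3B}(\beta-\langle\beta\rangle_{3B}))$. Subtracting these means from $T^*f_j$ produces averages, over $y_1'\in3B$ and $y_2'\in3B'$, of the kernel differences in Theorem 2. The same argument applies, with Lemma 2.2(a) in place of (c). ∎

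## 3. Choosing the scale point by point

Call $h\in L^1(B)$ *harmonic on $B$* if it is locally $L^2$ in the interior of $B$ and is orthogonal to $\mathcal C(B')$ for every cube $B'$ compactly contained in that interior. Since $1-P_u=Lu^2\widetilde\Phi(u\sqrt L)$, such a function satisfies
$$h(y)=P_uh(y)\quad\text{for a.e. }y\text{ with }B(y,u)\subset B.$$
In particular $|h(y)|\lesssim\langle|h|\rangle_{B(y,u)}$, and the harmonic functions form a closed subspace of $L^1(B)$.

As in the Hardy–Littlewood and Fefferman–Stein lemma, this improves to
$$\|h\|_{L^\infty(B(y,u))}\lesssim\langle|h|^{1/2}\rangle_{B(y,2u)}^2\quad\text{if }B(y,2u)\subset B.\tag{3.1}$$
Indeed, let $b(s)=\|h\|_{L^\infty(B(y,su))}$ and $q=\langle|h|^{1/2}\rangle_{B(y,2u)}$. For $1\le s<s'\le3/2$,
$$b(s)\le C(s'-s)^{-n}b(s')^{1/2}q.$$
Iteration along $s_j=\frac32-2^{-j-1}$ gives (3.1).

Fix $\beta\in L^2(\mathbb R^n;H)$, where $H$ is a separable Hilbert space. Let $\operatorname{osc}(B)=\inf_h\langle|\beta-h|\rangle_B$, the infimum being over functions harmonic on $B$. Choose $h_B$ attaining it within a factor $2$.

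For $t>0$, let $\lceil t\rceil$ be the least element of $2^{\mathbb Z}$ that is at least $t$. Let $U(y,t)$ be the standard dyadic cube of side $\lceil t\rceil$ containing $y$. Define
$$D(y,t)=|\beta-P_{\lceil t\rceil}\beta|(y)+\operatorname{osc}(21U(y,t)),\qquad D(y,0)=0.$$
Note that $B(y,10\lceil t\rceil)\subset21U(y,t)\subset B(y,22t)$ and $D\lesssim\mathcal M\beta$.

Call a function $\tau\ge0$ *slow* if it is Lipschitz with constant $1/100$. The identity $h=P_uh$ and the kernel bound for $P_u$ give the following four facts. In the first two, $B=21U(y,t)$.
$$D(y,t)\lesssim|\beta-h|(y)+\langle|\beta-h|\rangle_B\quad\text{for }h\text{ harmonic on }B.\tag{3.2}$$
$$D(y,t)\lesssim|\mathcal R_B\beta(y)|+\langle|\mathcal R_B\beta|\rangle_B.\tag{3.3}$$
$$D(y,s)\le C_\lambda D(y,t)\quad\text{for }t/\lambda\le s\le t.\tag{3.4}$$
Finally, if $\tau$ is slow, $\tau(z)>0$ and $h_z=h_{21U(z,\tau(z))}$, then
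$$|\beta-h_z|(y)\lesssim D(y,\tau(y))+D(z,\tau(z))\quad\text{for }y\in B(z,\tau(z)).\tag{3.5}$$
Here (3.3) is (3.2) with $h=\beta-\mathcal R_B\beta$. For (3.5), write $\beta-h=(\beta-P_u\beta)+P_u(\beta-h)$ with $u=\lceil\tau(y)\rceil$. For (3.4), use (3.2) at scale $s$ with $h=h_{21U(y,t)}$, followed by the same identity with $u=\lceil t\rceil$.

**Proposition 3.1.** *Let $\tau_0\le\tau_1\le\cdots$ be slow functions, and put*
$$D_k\beta(y)=\min\{D(y,t):\ \tau_k(y)\le t\le\tau_{k+1}(y)\}.$$
*Let $g=\sum_Ig_I$ be a finite sum over disjoint cubes, where $g_I\in\mathcal C(I)\otimes H$ and $\tau_0\ge\ell(I)$ on $I$. Let $X=\bigcup I$. Suppose that $X^*$ contains every $y$ with $\operatorname{dist}(y,X)\le\tau_k(y)$ for some $k$. If $|g|\le w$ with $w\in A_1\cap L^2$, then*
$$|\langle g,\beta\rangle|\le C\sum_{k\ge0}\rho^k\int_{X^*}D_k\beta\;w,\tag{3.6}$$
*where $C$ and $\rho<1$ depend only on $L$ and the $A_1$ constant of $w$. Also, with constants depending only on $L$,*
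$$|\langle g,\beta\rangle|\le C\|g\|_2\sum_{k\ge0}\rho^k\|D_k\beta\|_{L^2(X^*)}.\tag{3.7}$$

*Proof.* Inequality (3.7) follows from (3.6) with Rubio de Francia's weight $w=\sum_j(2\|\mathcal M\|_{2\to2})^{-j}\mathcal M^j|g|$.

To prove (3.6), fix a large integer $m$. Constants are independent of $m$ unless written $C_m$. For $1\le k\le m+1$ put $\alpha_k=2^{6(k-m-3)}$ and $\sigma_k=\alpha_k\tau_k$. For $1\le k\le m$ put
$$\mathcal W_k(y)=\{u\in2^{\mathbb Z}:\ 2\sigma_k(y)\le u\le\sigma_{k+1}(y)/2\}.$$
For each $y$ these sets are disjoint. Empty suprema are zero.

*Step 1: an oscillation inequality.* Let
$$\mathcal V\beta(y)^2=\frac1m\sum_{k=1}^m\sup_{u,v\in\mathcal W_k(y)}|P_u\beta(y)-P_v\beta(y)|^2.$$
Write $\beta=\pi F$ with $\|F\|_2\lesssim\|\beta\|_2$. Let $F^k_t(z)=F_t(z)1_{\sigma_k(z)<t\le\sigma_{k+1}(z)}$.

Suppose $u<v$ lie in $\mathcal W_k(y)$ and $u\le t\le v$. By slowness, $F_t=F^k_t$ on $B(y,t)$. Applying (2.1) to both $F$ and $F^k$ gives
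$$|P_u\beta-P_v\beta|(y)\lesssim\mathcal M(\pi F^k)(y)+\mathcal E_uF(y)+\mathcal E_vF(y).$$
The $F^k$ have disjoint supports, so (2.2) yields $\|\mathcal V\beta\|_2\lesssim m^{-1/2}\|\beta\|_2$.

Also $\mathcal V\beta\lesssim\mathcal M\beta$, and $w^s\in A_1$ for some $s>1$ by the reverse Hölder inequality. Thus $\mathcal V$ is bounded on $L^2(w^s)$ uniformly in $m$. Linearize the suprema and apply Stein–Weiss interpolation with change of measure. For some $\eta>0$ we obtain
$$\int(\mathcal V\beta)^2w\lesssim m^{-\eta}\int|\beta|^2w.\tag{3.8}$$

*Step 2: an $L^1$ substitute.* Put $\omega(y,u)=\operatorname{osc}(5U(y,u))$. With $C_1$ a large constant, define
$$\mathcal N_k\beta(y)=\sup_{u,v\in\mathcal W_k(y)}\Big(|P_u\beta-P_v\beta|(y)-C_1\omega(y,u)-C_1\omega(y,v)\Big)_+$$
and $\mathcal N\beta=\frac1m\sum_{k=1}^m\mathcal N_k\beta$. We claim that
$$\int\mathcal N\beta\;w\le\epsilon_m\int|\beta|\,w,\qquad\text{where }\epsilon_m\to0.\tag{3.9}$$

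Let $\beta^*=(\mathcal M|\beta|^{1/2})^2$. Then $\int\beta^*w\lesssim\int|\beta|w$, because $\mathcal M$ is bounded on $L^2(w)$. For $\lambda,\mu>0$, let $Z=\{|\beta|>\mu\lambda\}$.

By (3.1), the function $h=h_{5U(y,u)}$ satisfies $\|h\|_{L^\infty(B(y,u))}\lesssim\omega(y,u)+\beta^*(y)$. The density of $Z$ in $B(y,u)$ is at most $\min\{1,(\beta^*(y)/\mu\lambda)^{1/2}\}$. Writing $\beta1_Z=(\beta-h)1_Z+h1_Z$, we get
$$|P_u(\beta1_Z)(y)|\le C_1\omega(y,u)+C\beta^*(y)^{3/2}(\mu\lambda)^{-1/2}.$$
This fixes $C_1$. It follows that
$$\{\mathcal N\beta>2\lambda\}\subset\{\mathcal V(\beta1_{Z^c})>\lambda\}\cup\{\beta^*>c\mu^{1/3}\lambda\}.$$
By (3.8),
$$w\{\mathcal N\beta>2\lambda\}\lesssim m^{-\eta}\lambda^{-2}\int_{|\beta|\le\mu\lambda}|\beta|^2w+w\{\beta^*>c\mu^{1/3}\lambda\}.$$
Integration in $\lambda$ gives $\int\mathcal N\beta\,w\lesssim(m^{-\eta}\mu+\mu^{-1/3})\int|\beta|w$. Taking $\mu=m^{\eta/2}$ proves (3.9).

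*Step 3: localization.* Define
$$Y_k(s)=\{y:\tau_k(y)>0,\ \operatorname{dist}(y,X)\le s\tau_k(y)\},\qquad\mathcal I_k=\int_{Y_k(1)}D(y,\tau_k(y))\,w(y)\,dy.$$
Write $\tau=\tau_{m+1}$ and $Y=Y_{m+1}$. For $\tau(z)>0$, let $B_z=B(z,\tau(z)/10)$, and let $h_z$ be as in (3.5).

All scales in $\mathcal W_k(y)$ are at most $2^{-13}\tau(y)$. Hence $\mathcal N\beta=\mathcal N((\beta-h_z)1_{2B_z})$ on $B_z$. By (3.9), (3.5) and the $A_1$ condition,
$$\langle\mathcal N\beta\;w\rangle_{B_z}\lesssim\epsilon_m\Big(\langle D(\cdot,\tau)w\rangle_{2B_z}+D(z,\tau(z))w(z)\Big).$$
Integrate this over $z\in Y(1/5)$. For such $z$ we have $2B_z\subset Y(1)$, and $\tau\approx\tau(z)$ on $2B_z$. Conversely, if $y\in Y(1/10)$ and $|z-y|\le\tau(y)/20$, then $z\in Y(1/5)$ and $y\in B_z$. Fubini's theorem gives
$$\int_{Y(1/10)}\mathcal N\beta\;w\lesssim\epsilon_m\mathcal I_{m+1}.\tag{3.10}$$

*Step 4: the recursion.* Let $y\in Y_0(1)$ and $r=\tau_0(y)$. If $\sigma_1(y)<100r$, then $\tau_1(y)\le C_mr$, and (3.4) gives $D(y,r)\le C_mD_0\beta(y)$.

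Suppose instead that $\sigma_1(y)\ge100r$. Then $B(y,22r)\subset Y(1/10)\subset X^*$. For $z\in B(y,22r)$ and $1\le k\le m$, choose $t$ attaining $D_k\beta(z)$, and set $u_k(z)=4\alpha_k\lceil t\rceil$. Then
$$4\sigma_k(z)\le u_k(z)\le\sigma_{k+1}(z)/8,\qquad D(z,u_k(z))\le C_mD_k\beta(z).$$
Every ratio $\tau_j(z)/\tau_j(y)$ lies in $[0.78,1.22]$. Therefore both $u=u_k(z)$ and $v=u_k(y)$ belong to $\mathcal W_k(z)$.

Since $v\ge400r$, the cube $21U(y,v)$ contains $B(y,22r)$ and $5U(z,v)$. In particular $\omega(z,v)\lesssim D(y,v)$. Also $\omega(z,u)\lesssim D(z,u)$. With $h=h_{21U(y,v)}$, we obtain
$$\begin{aligned}|\beta-h|(z)&\le|\beta-P_u\beta|(z)+|P_u\beta-P_v\beta|(z)+|P_v(\beta-h)|(z)\\&\le\mathcal N_k\beta(z)+C_m\big(D_k\beta(z)+D_k\beta(y)\big).\end{aligned}$$
Insert this in (3.2) and average over $k$. The result is
$$D(y,r)\lesssim G(y)+\langle G\rangle_{B(y,22r)},\qquad G=1_{Y(1/10)}\Big(\mathcal N\beta+C_m\sum_{k=1}^mD_k\beta\Big).$$
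Averaging over $B(y,22\tau_0(y))$ is bounded on $L^1(w)$, by slowness, Fubini's theorem and the $A_1$ condition. Combining the two cases with (3.10) gives
$$\mathcal I_0\le C_m\sum_{k=0}^m\int_{X^*}D_k\beta\;w+C\epsilon_m\mathcal I_{m+1}.$$

Fix $m$ with $C\epsilon_m\le1/2$. Apply this inequality successively to the shifted sequences $(\tau_{j(m+1)+k})_{k\ge0}$. The numbers $\mathcal I_k\lesssim\int\mathcal M\beta\,w$ are uniformly bounded. Hence
$$\mathcal I_0\lesssim\sum_k\rho^k\int_{X^*}D_k\beta\;w,\qquad\rho=2^{-1/(m+1)}.$$

*Step 5: the pairing.* For $z\in I$, let $h_z$ be the function in (3.5) with $\tau=\tau_0$. It is harmonic on a neighbourhood of $\overline I$, so it is orthogonal to $g_I$. Thus
$$|\langle g_I,\beta\rangle|\lesssim\int_ID(\cdot,\tau_0)\,w+D(z,\tau_0(z))\,w(I).$$
Use $w(I)\lesssim|I|w(z)$, average over $z\in I$, and sum over $I$. This gives $|\langle g,\beta\rangle|\lesssim\mathcal I_0$. ∎

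## 4. Common scales

The triples $I=3I^\circ$ of standard dyadic cubes in $\mathbb R^n$ split into $3^n$ dyadic grids. This is the three-lattice trick: on the line, the class of $2^j[p,p+3)$ is $(-1)^jp\bmod3$. Fix such grids $\mathcal D_1,\mathcal D_2$ in the two factors. We write $\hat I$ for the parent of $I$. Maximal cubes are taken in these grids.

Colour each grid by the parity of the generation and by position modulo $3$. Distinct cubes of one colour whose triples meet have side ratio at least $4$. Hence, for such cubes,
$$\ell(V)\le\ell(V')\ \Longrightarrow\ \lambda\hat V\subset\lambda V'\quad\text{for all }\lambda\ge10.\tag{4.1}$$

Let $\mathcal F$ be a finite family of rectangles $I\times J$ with $I\in\mathcal D_1$, $J\in\mathcal D_2$. Put $\kappa=3\kappa_0$ and $\Lambda=10^4\kappa$. Let $\Omega_0$ be the interior of $\bigcup_{R\in\mathcal F}R$, and set
$$\Omega_{i+1}=\{\mathcal M_s1_{\Omega_i}>\tfrac13\Lambda^{-n_1-n_2}\}.$$
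These are increasing bounded open sets, and $|\Omega_5|\lesssim|\Omega_0|$. If $\Omega_i$ has density at least $1/2$ in a rectangle $R$, then $\Lambda R\subset\Omega_{i+1}$. Call $R$ *$i$-admissible* if $100R\subset\Omega_i$. Subrectangles of $i$-admissible rectangles are $i$-admissible.

For $y\in\mathbb R^{n_1}$, let $E^i(y,t)=\{z:B(y,100t)\times\{z\}\subset\Omega_i\}$. Put $\theta_k=\frac12+\frac1{k+3}$. For $J\in\mathcal D_2$ define
$$\tau^i_{J,k}(y)=\sup\{t>0:\ |E^i(y,t)\cap J'|>\theta_k|J'|\text{ for some }J'\in\mathcal D_2,\ J'\supset J\}.$$
This function is slow, because $E^i(y,t)\subset E^i(y',t-|y-y'|/100)$. It increases with $k$ and decreases as $J$ grows. From the definitions,
$$B(y,100t)\times J\subset\Omega_i\ \Longrightarrow\ t\le\tau^i_{J,0}(y),\tag{4.2}$$
$$0<t\le\tau^i_{J,k}(y)\ \Longrightarrow\ B(y,\Lambda t)\times\Lambda J\subset\Omega_{i+1}.\tag{4.3}$$

Suppose that $\hat V\times\hat J$ is not $(i+1)$-admissible. Then (4.3) forces $\tau^i_{J,k}\le200\ell(V)/\Lambda$ on $3V$. Consequently, for every $k$,
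$$\begin{gathered}\{y:\operatorname{dist}(y,V)\le\tau^i_{J,k}(y)\}\subset3V,\\21\kappa_0U(y,t)\subset5V\quad\text{if }y\in3V,\ 0<t\le\tau^i_{J,k}(y).\end{gathered}\tag{4.4}$$

**Lemma 4.1.** *Fix $i\in\{1,3\}$, $k\ge0$ and $y\in\mathbb R^{n_1}$, and write $t_Q=\tau^i_{Q,k+1}(y)$. There is a family $\mathcal S\subset\mathcal D_2$, and for each $J$ with $\tau^i_{J,k}(y)>0$ a cube $Q(J)\in\mathcal S$ containing $J$, with these properties.*

(a) *$\tau^i_{J,k}(y)\le t_{Q(J)}\le\tau^i_{J,k+1}(y)$.*

(b) *If $y\in3V$ and $V\times J$ is $(i+1)$-admissible, then $100\kappa(V\times Q(J))\subset\Omega_{i+2}$.*

(c) *For $v\in A_1(\mathbb R^{n_2})$, with a constant depending on the $A_1$ constant of $v$,*
$$\sum_{Q\in\mathcal S}v(3Q)\lesssim(k+1)^2\int1_{\Omega_5}(y,z)v(z)\,dz.$$

*Proof.* We suppress $y$. First we construct a family $\mathcal S^i_k$, for any $i$ and $k$. Start with the maximal cubes $Q$ having $\tau^i_{Q,k}>0$. Inside each selected $Q$, select the maximal cubes $J$ with $\tau^i_{J,k}>\tau^i_{Q,k+1}$, and continue in this way. By (4.3), all selected cubes lie in the slice of $\Omega_{i+1}$ at $y$. If $Q$ is the smallest selected cube containing a cube $J$, then
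$$\tau^i_{J,k}\le\tau^i_{Q,k+1}.\tag{4.5}$$

Fix a selected $Q$. Let $E$ be the union of the sets $E^i(y,t)$ over $t>\tau^i_{Q,k+1}$. Then $|E\cap Q|\le\theta_{k+1}|Q|$.

Let $J$ be selected inside $Q$ at the next step. There are $t>\tau^i_{Q,k+1}$ and $J'\supset J$ with $|E^i(y,t)\cap J'|>\theta_k|J'|$. The cube $J'$ cannot contain $Q$, so $J'=J$ by maximality. Hence these cubes $J$ have total measure at most $(\theta_{k+1}/\theta_k)|Q|$.

The selected cubes therefore contain disjoint subsets $F_Q$ with $|F_Q|\gtrsim(k+1)^{-2}|Q|$. The $A_1$ condition gives $v(3Q)\lesssim(k+1)^2v(F_Q)$.

Now take $\mathcal S=\mathcal S^i_k\cup\mathcal S^{i+1}_0$, and let $Q(J)$ be its smallest member containing $J$. Property (c) has just been proved. Property (a) follows from (4.5) and monotonicity in the cube. Under the assumption of (b), formulas (4.2) and (4.5) give
$$\ell(V)/100\le\tau^{i+1}_{J,0}\le\tau^{i+1}_{Q(J),1}.$$
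Then (4.3) gives (b). ∎

## 5. The estimate for atoms

Let $I=3I^\circ$ and $\ell=\ell(I^\circ)$. Put $H_I=L^2(I^\circ\times(\sqrt n\ell,2\sqrt n\ell],dy\,dt/t)$, and let $\Psi_I$ be the restriction of $\pi$ to $H_I$. Its range lies in $\mathcal C(I)$. Hence $\Psi_I^*\mathcal R_B=\Psi_I^*$ whenever $I\subset B$.

**Lemma 5.1.** *Let $\mathcal J\subset\mathcal D_2$ be a finite family of subcubes of $Q$. Let $\mathcal J_j\subset\mathcal J$ be finitely many subfamilies, each closed under passing to larger cubes of $\mathcal J$. Then*
$$\sum_{J\in\mathcal J}\Big\|\Psi_J^*\sum_{j:\,J\in\mathcal J_j}G_j\Big\|^2\lesssim\Big\|\sum_j|G_j|\Big\|_{L^2(Q)}^2.$$

*Proof.* Test against $c_J\in H_J$ with $\sum\|c_J\|^2=1$. The pairing is $\sum_j\langle\sum_{J\in\mathcal J_j}\Psi_Jc_J,G_j\rangle$. The cubes of $\mathcal J$ containing a given point form a chain, and $\mathcal J_j$ selects those above some size. Therefore
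$$\Big|\sum_{J\in\mathcal J_j}\Psi_Jc_J\Big|\le2\cdot1_Q\sup_r\Big|\sum_{J\in\mathcal J,\ \ell(J)\le r}\Psi_Jc_J\Big|.$$
Apply Lemma 2.1 and Cauchy–Schwarz. ∎

**Proposition 5.2.** *For $R=I\times J\in\mathcal F$, let $c_R\in H_I\otimes H_J$ and $a_R=(\Psi_I\otimes\Psi_J)c_R$. Put $a=\sum a_R$ and $\|c\|^2=\sum\|c_R\|^2$. Then*
$$\|Ta\|_1\lesssim|\Omega_0|^{1/2}\|c\|.$$

*Proof.* On $\Omega_5$, use Cauchy–Schwarz and $\|a\|_2\lesssim\|c\|$. It remains to estimate $\langle a,T^*f\rangle$, where $|f|\le1$, $f$ has compact support, and $f=0$ on $\Omega_5$.

To $R=I\times J\in\mathcal F$ we attach three cubes:

* $W\supset J$ is maximal with $I\times W$ 2-admissible;
* $M_1\supset I$ is maximal with $M_1\times W$ 4-admissible;
* $M_2\supset I$ is maximal with $M_2\times J$ 4-admissible.

Then $M_1\subset M_2$. In $\langle a_R,T^*f\rangle$, split $f$ according to the regions
$$x_1\notin\kappa M_2,\qquad x_1\in\kappa M_1,\qquad x_1\in\kappa M_2\setminus\kappa M_1.$$
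Summing over $R$ gives $\langle a,T^*f\rangle=\Sigma_1+\Sigma_2+\Sigma_3$.

### The sums $\Sigma_1$ and $\Sigma_2$

In $\Sigma_2$, interchange the names of the two variables. Both sums then take the form
$$\sum_{(V,J)}\ \sum_{I\subset V,\ I\times J\in\mathcal F}\langle a_{I\times J},T^*f_{V,J}\rangle,$$
over finitely many pairs $(V,J)$, described as follows.

* In $\Sigma_1$, $V$ is maximal with $V\times J$ 4-admissible, and $f_{V,J}=f1_{(\kappa V)^c\times\mathbb R^{n_2}}$.
* In $\Sigma_2$, $V$ is maximal with $V\times J$ 2-admissible, and $f_{V,J}=f1_{\mathbb R^{n_1}\times\kappa N(V,J)}$. Here $N(V,J)\supset J$ is maximal with $V\times N(V,J)$ 4-admissible.

The inner sum equals $\langle g_{V,J},\beta_{V,J}\rangle$ in $L^2(\mathbb R^{n_1};H_J)$, where
$$g_{V,J}=\sum_{I\subset V,\ I\times J\in\mathcal F}(\Psi_I\otimes1)c_{I\times J},\qquad\beta_{V,J}=(1\otimes\Psi_J^*)T^*f_{V,J}.$$
We have $\sum\|g_{V,J}\|_2^2\lesssim\|c\|^2$.

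Group the terms of $g_{V,J}$ under the maximal cubes $I$ that occur, and apply (3.7) with $\tau_k=\tau^1_{J,k}$. By (4.2), $\tau_0\ge\ell(I)$ on $I$. By (4.4), we may take $X^*=3V$. By Cauchy–Schwarz, it suffices to prove
$$\sum_{(V,J):\ y_1\in3V}D_k\beta_{V,J}(y_1)^2\lesssim(k+1)^2\int1_{\Omega_5}(y_1,z)\,dz\quad\text{for a.e. }y_1.\tag{5.1}$$

Fix $y_1$ and $k$, and discard the vanishing terms. Apply Lemma 4.1 with $i=1$. Let $\mathcal G$ consist of the pairs in (5.1) with a given value $Q(J)=Q$ and a given colour of $V$. Put $B=21U(y_1,t_Q)$.

By Lemma 4.1(a), the single scale $t_Q$ competes in the minimum defining $D_k\beta_{V,J}(y_1)$ for every pair in $\mathcal G$. By (3.3) and Lemma 4.1(c) with $v=1$, (5.1) therefore follows from
$$\sum_{(V,J)\in\mathcal G}\big\|\Psi_J^*[\mathcal R^1_BT^*f_{V,J}(z_1,\cdot)]\big\|^2\lesssim|Q|\quad\text{for a.e. }z_1\in B.\tag{5.2}$$
There are only countably many possible triples $(\mathcal G,B,Q)$. So for a.e. $y_1$, (5.2) may also be used at $z_1=y_1$.

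By (4.4), $\kappa_0B\subset5V$ for all pairs in $\mathcal G$. Suppose that $(V,J),(V',J')\in\mathcal G$ and $J\subset J'$. If $\ell(V)<\ell(V')$, then (4.1) would make $\hat V\times J$ admissible, contrary to the maximality of $V$. So $\ell(V')\le\ell(V)$, and
$$\lambda V'\subset\lambda V\qquad(\lambda\ge10).\tag{5.3}$$
In particular, each $J$ occurs with only one cube $V=V(J)$. Let $\mathcal J$ be the family of cubes $J$ that occur.

*Proof of (5.2) for $\Sigma_1$.* List the cubes $V$ that occur as $V_1,\dots,V_p$, in increasing size. Put $E_j=\kappa V_{j+1}\setminus\kappa V_j$ for $j<p$, and $E_p=(\kappa V_p)^c$. These are disjoint subsets of $(\kappa_0B)^c$. Define
$$G_j=\mathcal R^1_BT^*(f1_{E_j\times\kappa Q})(z_1,\cdot)+\mathcal R^1_B\mathcal R^2_{3Q}T^*(f1_{E_j\times(\kappa Q)^c})(z_1,\cdot).$$
The two parts of Lemma 2.3 give $\|\sum_j|G_j|\|_{L^2(Q)}\lesssim|Q|^{1/2}$.

By (5.3), the families $\mathcal J_j=\{J:\ell(V(J))\le\ell(V_j)\}$ are closed under passing to larger cubes of $\mathcal J$. Since $\Psi_J^*\mathcal R_{3Q}=\Psi_J^*$, the vector in (5.2) is $\Psi_J^*\sum_{j:J\in\mathcal J_j}G_j$. Lemma 5.1 gives (5.2).

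*Proof of (5.2) for $\Sigma_2$.* Write $N(J)=N(V(J),J)$. By Lemma 4.1(b), $V(J)\times Q$ is 3-admissible, so $N(J)\supset Q$. Together with (5.3), this shows that $J\subset J'$ implies $N(J)\subset N(J')$. Also $f$ vanishes on $\kappa_0B\times\kappa N(J)$, because this set lies in $\Lambda(V(J)\times N(J))\subset\Omega_5$.

List the cubes $N(J)$ as $N_1\subsetneq\dots\subsetneq N_p$, and put $N_0=Q$. Define
$$G_0=\mathcal R^1_BT^*(f1_{\mathbb R^{n_1}\times\kappa Q})(z_1,\cdot),$$
$$G_j=\mathcal R^1_B\mathcal R^2_{3Q}T^*(f1_{\mathbb R^{n_1}\times(\kappa N_j\setminus\kappa N_{j-1})})(z_1,\cdot)\qquad(1\le j\le p).$$
All these truncations of $f$ vanish for $x_1\in\kappa_0B$. So Lemma 2.3 again gives $\|\sum_j|G_j|\|_{L^2(Q)}\lesssim|Q|^{1/2}$. Lemma 5.1, with $\mathcal J_j=\{J:N(J)\supset N_j\}$, gives (5.2).

We have proved $|\Sigma_1|+|\Sigma_2|\lesssim|\Omega_0|^{1/2}\|c\|$.

### The sum $\Sigma_3$

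Put $f_M=f1_{(\kappa\hat M\setminus\kappa M)\times\mathbb R^{n_2}}$. Then
$$\Sigma_3=\sum_{R\in\mathcal F}\ \sum_{M:\ M_1\subset M\subsetneq M_2}\langle a_R,T^*f_M\rangle.$$

Let $R=I\times J$ and $M\supset I$. The condition $M\subsetneq M_2$ says that $\hat M\times J$ is 4-admissible. In that case, let $N\supset J$ be maximal with $\hat M\times N$ 4-admissible. The condition $M\supset M_1$ says that $\hat M\times W$ is not 4-admissible. This is equivalent to $W\supset\hat N$, that is, to $I\times\hat N$ being 2-admissible. Therefore
$$\Sigma_3=\sum_{(M,N)}\langle g_{M,N},T^*f_M\rangle,\qquad g_{M,N}=\sum_{I'}\ \sum_{R\in\mathcal F,\ R\subset I'\times N}a_R.$$
Here $N$ is maximal with $\hat M\times N$ 4-admissible. The cube $I'$ runs over the maximal subcubes of $M$ with $I'\times\hat N$ 2-admissible. We retain only the finitely many non-empty sums.

On $I'\times N$, the function $g_{M,N}$ equals the sum of all $a_{I\times J}$ with $\ell(I)\le\ell(I')$ and $\ell(J)\le\ell(N)$. By Lemma 2.1, all the $g_{M,N}$ are dominated by one function $a^*$ with $\|a^*\|_2\lesssim\|c\|$. Put
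$$w=\sum_{j\ge0}C_2^{-j}(\mathcal M_1+\mathcal M_2)^ja^*,$$
with $C_2$ a large constant. Then $w\ge a^*$, $\|w\|_2\lesssim\|c\|$, and $w$ is uniformly $A_1$ in each variable.

We may replace $T^*f_M$ by $\beta_{M,N}=\mathcal R^2_NT^*f_M$, since $g_{M,N}$ lies in $\mathcal C(N)$ in the second variable. For a.e. $y_2\in N$, apply (3.6) in the first variable with $\tau_k=\tau^3_{N,k}$. We have $\Lambda(I'\times N)\subset\Omega_3$, so $\tau_0\ge\ell(I')$ on $I'$ by (4.2). The rectangle $\hat M\times\hat N$ is not 4-admissible, so (4.4) allows $X^*=3M$. Thus
$$|\Sigma_3|\lesssim\sum_k\rho^k\int\sum_{(M,N):\ y_1\in3M}\int_ND_k[\beta_{M,N}(\cdot,y_2)](y_1)\,w(y_1,y_2)\,dy_2\,dy_1.\tag{5.4}$$

Fix $y_1$ and $k$, and discard the pairs with $\tau^3_{N,k}(y_1)=0$, which contribute nothing. Put $v=w(y_1,\cdot)$ and apply Lemma 4.1 with $i=3$. Let $\mathcal G$ consist of the pairs with a given value $Q(N)=Q$ and a given colour of $M$. Put $B=21U(y_1,t_Q)$.

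For each $M$ occurring in $\mathcal G$, (4.4) gives $\kappa_0B\subset\kappa M$, and Lemma 4.1(b) gives $\kappa\hat M\times\kappa Q\subset\Omega_5$. So $f_M$ vanishes outside $(\kappa_0B)^c\times(\kappa Q)^c$. By (4.1), the annuli $\kappa\hat M\setminus\kappa M$ are disjoint. Lemma 2.3(ii) yields
$$\sum_M|G_M|\lesssim1,\qquad G_M=\mathcal R^1_B\mathcal R^2_{3Q}T^*f_M.$$

By Lemma 2.2(b), $\mathcal R^1_B\beta_{M,N}=\mathcal R^2_NG_M$. By Lemma 2.2(a) and the $A_1$ condition,
$$\int_N|\mathcal R^1_B\beta_{M,N}(z_1,\cdot)|\,v\lesssim\int_{3N}|G_M(z_1,\cdot)|\,v.$$
For fixed $M$, the cubes $3N\subset3Q$ have bounded overlap: by (4.1) and maximality, those of one colour are disjoint. Hence
$$\sum_{(M,N)\in\mathcal G}\int_N|\mathcal R^1_B\beta_{M,N}(z_1,\cdot)|\,v\lesssim v(3Q)$$
for a.e. $z_1\in B$, and, as before, for $z_1=y_1$.

By Lemma 4.1(a) and (3.3), the group $\mathcal G$ contributes $\lesssim v(3Q)$ to the inner sum in (5.4). Lemma 4.1(c) now gives
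$$|\Sigma_3|\lesssim\sum_k\rho^k(k+1)^2\int_{\Omega_5}w\lesssim|\Omega_0|^{1/2}\|c\|.$$
This proves the proposition. ∎

## 6. Proof of Theorems 1 and 2

We use the decomposition of Chang and Fefferman [CF]. Let $g\in L^2$. Write $g=\pi^1\pi^2F$, where $F$ is a constant multiple of $(t_1^2L_1e^{-t_1^2L_1}\otimes t_2^2L_2e^{-t_2^2L_2})g$.

For each standard dyadic rectangle $R^\circ$, with $R=3R^\circ=I\times J$, let $c_R$ be the component of $F$ in $H_I\otimes H_J$. These spaces form an orthogonal decomposition of $L^2(dy\,dt/t_1t_2)$. The definition of $S$ gives
$$Sg(x)^2\gtrsim\sum_{R^\circ\ni x}\|c_R\|^2/|R|.$$

Put $O_j=\{Sg>2^j\}$ and
$$\mathcal F_j=\{R:\ |R^\circ\cap O_j|>|R^\circ|/2\ge|R^\circ\cap O_{j+1}|\}.$$
Each $R$ with $c_R\ne0$ lies in exactly one $\mathcal F_j$. By the strong maximal theorem, the union $O_j^*$ of the rectangles in $\mathcal F_j$ has measure $\lesssim|O_j|$. Also
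$$\sum_{R\in\mathcal F_j}\|c_R\|^2\lesssim\int_{O_j^*\setminus O_{j+1}}(Sg)^2\lesssim4^j|O_j|.$$

Let $g_j=\sum_{R\in\mathcal F_j}a_R$, so that $g=\sum_jg_j$ in $L^2$. Split $\mathcal F_j$ among the $3^{n_1+n_2}$ pairs of grids, apply Proposition 5.2 to finite subfamilies, and use Fatou's lemma. This gives $\|Tg_j\|_1\lesssim2^j|O_j|$. Therefore
$$\|Tg\|_1\lesssim\sum_j2^j|O_j|\lesssim\|Sg\|_1,$$
and $T$ extends boundedly to the Hardy space.

Finally, split $g=\sum_{j\ge l}g_j+\sum_{j<l}g_j$. Chebyshev's inequality in $L^1$ and in $L^2$ gives
$$|\{|Tg|>2^{l+1}\}|\lesssim2^{-l}\sum_{j\ge l}2^j|O_j|+4^{-l}\sum_{j<l}4^j|O_j|.$$
For $1<p<2$, multiply by $2^{lp}$ and sum over $l\in\mathbb Z$. We obtain $\|Tg\|_p\lesssim\|Sg\|_p\lesssim\|g\|_p$ for $g\in L^2\cap L^p$. ∎
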